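# Avoidance couplings that almost fill the complete graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** An avoidance coupling runs several simple random walks on one graph, moving one at a time, so that no two ever meet. We show that the complete graph $K_n$ carries an avoidance coupling of $n-O(n^{2/3})$ walkers. To our knowledge, the best previous lower bound for general $n$ was $\lceil n/4\rceil$, against an upper bound of about $n-\log n$. The maximal number of walkers is therefore asymptotic to $n$, which answers a question of Angel, Holroyd, Martin, Wilson and Winkler. The same holds with loops, and we also obtain the asymptotics of the single-vertex version of the problem. The proof replaces a joint constraint on the walkers by inequalities on sums of one-sided expectations, a step that resembles the completeness argument for the relational program logic eRHL.

## 1 Introduction

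An *avoidance coupling* [1] is a family of simple random walks $X_1,\dots,X_k$ on one graph that move in cyclic order and never collide:
$$X_i(t)\neq X_j(t)\quad\text{and}\quad X_i(t+1)\neq X_j(t)\qquad\text{for all } i<j \text{ and all } t .$$
The walkers may be correlated in any way, but each of them, observed alone, must be exactly a simple random walk. Let $\kappa(n)$ be the largest number of walkers that can be coupled in this way on $K_n$.

Angel, Holroyd, Martin, Wilson and Winkler [1] introduced the problem. They coupled order $n/\log n$ walkers for every $n$, and about $n/2$ walkers for special values of $n$. They asked whether a linear number is always possible, and whether there is an upper bound $cn$ with $c<1$. Feldheim [7] answered the first question by proving $\kappa(n)\ge\lceil n/4\rceil$. Towards the second, Bates and Sauermann [5] proved $\kappa(n)\le\lceil n-\log n\rceil$. We know of no later improvement of either bound.

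The difficulty is that the marginals must be exact. When the graph is nearly full, a walker has few vertices available, and those that it left recently have usually been taken. It must nevertheless move to each other vertex with probability exactly $1/(n-1)$, after every history of its own, however unlikely.

**Contributions.** We prove that
$$\kappa(n)\ \ge\ n-1600\,n^{2/3}\qquad\text{for all sufficiently large } n .$$
This has the following consequences.

- *Complete graphs.* We have $\kappa(n)/n\to1$, so no upper bound $cn$ with $c<1$ holds.
- *Loops and laziness.* The same number of walkers can be coupled on the looped graph $K_n^*$, and for any holding probability.
- *A single vertex.* The largest density at which $k$ Bernoulli sequences can take turns without colliding is $(1+o(1))/k$.

The proof has two steps. The first is a repair theorem. We arrange the vertices in columns and let squads of walkers follow *guides*, which move between columns without colliding but need not be random walks. Each walker occasionally strays from its guide in order to correct its own law. A bound on a sum of one-sided expectations ensures that every column receives boundedly many strays. A bounded number of spare rows then accommodates them exactly. The second step constructs guides that meet this bound and occupy almost all columns.

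**Comparison with Angel et al. [1] and Feldheim [7].** Their constructions combine exact couplings through products and through the addition of vertices. We also use a product of two coordinates, and we use Feldheim's monotonicity theorem to round $n$. The difference is that our process on the first coordinate starts from an inexact one. Its errors are measured, summed, and paid for in the second coordinate.

**Comparison with Avanzini et al. [2].** The logic eRHL avoids aligning the random choices of two programs. It uses Strassen's theorem to exchange a relational postcondition for a family of bounds on sums of expectations, each of which concerns one program and can be computed separately. Our use of a Strassen-type criterion is in the same spirit. Here there are $k$ processes, and the relational postcondition is a capacity constraint on one round. For that constraint, one inequality per column suffices (Lemma 3.1). Each walker's law is then verified on its own, by computing expectations backwards in time (Lemma 4.5).

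**Organization of paper.** Section 2 fixes the setting, and Section 3 gives the coupling criterion. Section 4 introduces guides and proves the repair theorem. Section 5 constructs the guides, and Section 6 derives the results above. Sections 7 and 8 discuss related work and open problems. Two longer proofs are in the appendix.

## 2 Walks

**Visits.** Walkers are linearly ordered, and rounds are indexed by $t\in\mathbb N=\{0,1,\dots\}$. A *visit* is a pair $(i,t)$ of a walker and a round. Two visits by different walkers *overlap* if they lie in the same round, or if they are $(j,t)$ and $(i,t+1)$ with $i<j$. We use the same terms for any ordered family of processes.

**Definition 2.1 (Avoidance coupling).** An avoidance coupling of $k$ walkers on $K_n$ is a random array $(X_i(t))_{i\le k,\,t\in\mathbb N}$ of vertices such that

1. each $X_i$ is a simple random walk on $K_n$ with a uniform starting point; and
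2. almost surely, overlapping visits are at different vertices.

The uniform start is no restriction, since the vertices can be relabelled by a uniformly random permutation. Section 6.3 treats two-sided time. We use one earlier result on avoidance couplings.

**Proposition 2.2 (Feldheim [7]).** *If $k$ walkers have an avoidance coupling on $K_n$, then $k$ walkers have an avoidance coupling on $K_{n+1}$.*

**Columns and rows.** Let $n=ab$ with $a,b\ge2$. Identify the vertices with pairs $(y,r)$, where $y$ ranges over a set $\mathcal Y$ of $b$ *columns* and $r$ over a set $\mathcal R$ of $a$ *rows*. Put
$$p_-=\frac{a-1}{n-1},\qquad p_+=\frac a{n-1},\qquad P(x,y)=\begin{cases}p_-&\text{if }x=y,\\ p_+&\text{if }x\ne y.\end{cases}$$
The *column chain* is the Markov chain on $\mathcal Y$ with kernel $P$ and uniform start. In round $0$ we read $P(x,y)$ as $1/b$, which lies in $[p_-,p_+]$.

The *row law* of a sequence of columns $(C(t))_t$ is the following law for a sequence of rows $(R(t))_t$. Given the earlier rows, $R(t)$ is uniform on $\mathcal R\setminus\{R(t-1)\}$ if $t\ge1$ and $C(t)=C(t-1)$. Otherwise it is uniform on $\mathcal R$.

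**Lemma 2.3.** *If $C$ is the column chain and, given $C$, the sequence $R$ has the row law of $C$, then $(C,R)$ is a simple random walk on $K_n$ with uniform start.*

*Proof.* The start has probability $1/(ab)$. A step to a given vertex in another column has probability $p_+/a$. A step to a given other vertex in the same column has probability $p_-/(a-1)$. Both equal $1/(n-1)$. ∎

## 3 Couplings

Strassen's theorem [12] states that two distributions $d_1,d_2$ on finite sets have a coupling supported on a relation $S$ if and only if
$$d_1(M)+d_2\big(S(M)^c\big)\le1\qquad\text{for every set } M .$$
Each summand involves only one marginal. We need a statement of this form for many marginals. It is a standard consequence of integrality for bipartite matchings.

**Lemma 3.1 (Split criterion).** *Let $I$ and $\mathcal Y$ be finite and let $s\in\mathbb N$. For $i\in I$, let $\mu_i$ be a distribution on $\mathcal Y\uplus\{\star\}$. The following are equivalent.*

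1. *There is a coupling $(Z_i)_{i\in I}$ of the $\mu_i$ in which, almost surely, each $y\in\mathcal Y$ is taken by at most $s$ of the $Z_i$.*
2. *For every $y\in\mathcal Y$, we have $\sum_i\mu_i(y)\le s$.*

*Proof.* Taking expectations gives (1)⇒(2). For the converse, consider the polytope of arrays $z_{iy}\ge0$, indexed by $I\times(\mathcal Y\uplus\{\star\})$, such that $\sum_yz_{iy}=1$ for all $i$ and $\sum_iz_{iy}\le s$ for all $y\in\mathcal Y$. Its constraint matrix is a submatrix of the incidence matrix of a bipartite graph. It is therefore totally unimodular, and the vertices of the polytope are integral [10].

A vertex thus assigns one value to each $i$ and uses each $y\in\mathcal Y$ at most $s$ times. By (2), the array $(\mu_i(y))$ lies in the polytope. Write it as a convex combination of vertices, and sample a vertex with these weights. ∎

## 4 Guided couplings

We now state the quantitative condition that replaces exactness, and show that it suffices.

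**Definition 4.1 (Guide system).** A *guide system* on $\mathcal Y$ consists of $m$ linearly ordered processes $Y_j(t)\in\mathcal Y\cup\{\bot\}$ and, for each $j$, an increasing sequence of finite σ-fields $\mathcal G_j(t)$. Guide $j$ is *on duty* in round $t$ if $Y_j(t)\ne\bot$, and it then *shows* the column $Y_j(t)$. We require:

- **(G1)** Overlapping visits of two guides never show the same column.
- **(G2)** If a guide shows the same column in rounds $t<t'$, then $t'-t\ge4$.
- **(G3)** The variable $Y_j(t)$ is $\mathcal G_j(t+1)$-measurable, and the event $\{Y_j(t)=\bot\}$ is $\mathcal G_j(t)$-measurable.

The *forecast* of guide $j$ in round $t$ is
$$q_j^t(y)=\Pr[\,Y_j(t)=y\mid\mathcal G_j(t)\,],\qquad y\in\mathcal Y .$$
By (G3), its total mass is $1$ when the guide is on duty and $0$ otherwise.

**Definition 4.2 (Accuracy).** Let $0\le\theta\le1$. A guide system is *$(\theta,\lambda)$-accurate* if almost surely, for all $t$ and all $y\in\mathcal Y$,
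$$\theta\,q_j^t(y)\le p_-\ \text{ for every } j,\qquad\text{and}\qquad\sum_{j=1}^m\big(p_+-\theta\,q_j^t(y)\big)\le\lambda .$$

Each term of the sum concerns a single guide and is conditioned on that guide's own information. Individual forecasts may vanish on some columns, as long as the total deficiency at each column is small.

### 4.1 Example: a conveyor

Let $\mathcal Y=\mathbb Z_b$ with $b\ge4$, and put $Y_j(t)=t-j$ for $0\le j\le b-2$. Each column is handed from one guide to the next and rests for one round before returning to the first guide. This is a guide system that uses almost all columns.

Its forecasts are point masses, however. This forces $\theta\le p_-$ and makes $\lambda$ close to $1$ for large $b$, whereas we need $\lambda$ of order $1/a$. Section 5 achieves that by running many conveyors and exchanging columns between them.

### 4.2 From accuracy to exactness

**Theorem 4.3 (Repair).** *Let $a$ be a positive multiple of $2^{85}$, and put $w=a-768$. Suppose that $b$ columns carry a $(\theta,\lambda)$-accurate system of $m$ guides, with $w\lambda\le16$. Then $\kappa(ab)\ge mw$.*

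We give each guide a *squad* of $w$ walkers. Walkers are ordered first by their guide and then arbitrarily within the squad. We choose all columns first and all rows afterwards. The following definition is the interface between these two stages.

**Definition 4.4 (Plan).** A *plan* assigns a column $C_i(t)$ to every visit and labels the visit *regular* or *stray*. It is *admissible* if the following hold for every column $y$.

- **(P1)** Each round has at most $16$ stray visits and at most $a-768$ regular visits to $y$.
- **(P2)** Regular visits to $y$ in different rounds do not overlap.
- **(P3)** Two regular visits to $y$ by the same walker are at least $4$ rounds apart.

**Lemma 4.5 (Columns).** *Under the hypotheses of Theorem 4.3, there is a random, almost surely admissible plan for the $mw$ walkers in which every $C_i$ is the column chain.*

*Proof.* First sample the entire guide system, and call the outcome $\omega$. Then proceed round by round. In round $t$, for a walker $i$ in squad $j$, define
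$$\mu_i(\star)=\theta\cdot\mathbf 1[Y_j(t)\ne\bot],\qquad \mu_i(y)=P\big(C_i(t-1),y\big)-\theta\,q_j^t(y)\quad(y\in\mathcal Y).$$
These numbers are non-negative by the first accuracy condition, and they sum to $1$ by (G3). The second accuracy condition gives
$$\sum_i\mu_i(y)\le w\lambda\le16\qquad\text{for every } y\in\mathcal Y.$$
Using fresh randomness, draw $(Z_i)$ from a coupling supplied by Lemma 3.1 with $s=16$. Only finitely many families $(\mu_i)$ can arise in a given round, so this choice is measurable. If $Z_i=\star$, the visit is regular and $C_i(t)=Y_j(t)$. Otherwise it is stray and $C_i(t)=Z_i$.

*Admissibility.* The bound on strays holds by construction. By (G1), all regular visits to one column in one round belong to one squad. This gives (P1), and (G2) gives (P3).

For (P2), suppose that $(i',t)$ and $(i,t+1)$ are regular visits to the same column, with $i<i'$. Their squads satisfy $j\le j'$. The case $j=j'$ contradicts (G2), and the case $j<j'$ contradicts (G1).

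*Marginals.* Fix a walker $i$ in squad $j$ and columns $y_0,\dots,y_T$. Given $\omega$ and all earlier choices, the law of $C_i(t)$ depends only on $\omega$ and $C_i(t-1)$. Hence
$$\Pr[\,C_i(0)=y_0,\dots,C_i(T)=y_T\mid\omega\,]=\prod_{t=0}^T\ell_t ,$$
where
$$\ell_t=P(y_{t-1},y_t)+\theta\big(\mathbf 1[Y_j(t)=y_t]-q_j^t(y_t)\big).$$
The factor $\ell_t$ is $\mathcal G_j(t+1)$-measurable, and $\mathbb E[\ell_t\mid\mathcal G_j(t)]=P(y_{t-1},y_t)$. Conditioning successively on $\mathcal G_j(T),\dots,\mathcal G_j(0)$ shows that the product has expectation $\prod_tP(y_{t-1},y_t)$. ∎

In an admissible plan, the regular occupants of a column all leave before the next ones arrive. Without strays, a fresh random injection in each round would assign rows with the right law. The next lemma shows that $768$ spare rows are enough to include the strays.

**Lemma 4.6 (Rows).** *Let $a$ be a positive multiple of $2^{85}$. For every admissible plan there is a random assignment of rows $R_i(t)$ such that*

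1. *overlapping visits to the same column receive different rows; and*
2. *for every walker $i$, the sequence $R_i$ has the row law of $C_i$.*

*The assignment is a measurable function of the plan and of independent randomness.*

The proof is in Appendix A.

*Proof of Theorem 4.3.* Sample a plan by Lemma 4.5, apply Lemma 4.6 to it, and put $X_i(t)=(C_i(t),R_i(t))$. Overlapping visits differ in their column or in their row. Each $X_i$ is a simple random walk by Lemma 2.3. ∎

## 5 An accurate guide system

Throughout this section, $a\ge8$ is even, $N\ge a$, and $b=aN$.

### 5.1 Construction

**Slots.** The columns are stored in *slots* $(\tau,s)\in\mathbb Z_N\times\mathbb Z_a$, one column per slot. We call $\tau$ the *team* of the slot.

Put $g=a/2$. For $e\ge-1$, *epoch* $e$ consists of the rounds $eg,\dots,eg+g-1$. Epoch $-1$ serves only as a warm-up, and it starts from an arbitrary fixed arrangement.

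**Transfers.** For every epoch $e$ we make the following random choices, all independent.

- For each team $\tau$, we choose a uniform bijection $\varphi^e_\tau:\{0,\dots,a-1\}\to\mathbb Z_a$.
- We choose a uniform injective $a$-tuple in $(\mathbb Z_N\setminus\{0\})\times\mathbb Z_a$ and keep only its first coordinates $d^e_0,\dots,d^e_{a-1}$.

The epoch has $a$ transfers, two per round. Transfer $u$ takes place just before round $eg+\lfloor u/2\rfloor$. In it, simultaneously for all $\tau$,
$$\text{slot }\big(\tau,\varphi^e_\tau(u)\big)\ \text{ receives the column from slot }\big(\tau+d^e_u,\ \varphi^e_{\tau+d^e_u}(u)\big).$$
Each transfer permutes the columns, and each slot is refilled exactly once per epoch.

The *deck* $D^e_\tau=(D^e_\tau(s))_{s\in\mathbb Z_a}$ lists the contents of team $\tau$ at the end of epoch $e$. The initial contents are denoted by $D^{-2}_\tau$.

A slot is *closed* in round $t$ if it was refilled just before one of the rounds $t-2$, $t-1$ or $t$. In any round, each team has at most $6$ closed slots.

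**Guides.** The guides are the pairs $(h,\tau)$ with $0\le h\le a-2$ and $\tau\in\mathbb Z_N$, ordered first by $h$. Thus $m=(a-1)N$.

In round $t\ge0$, guide $(h,\tau)$ reads slot $(\tau,\,t-h \bmod a)$. It is off duty if this slot is closed. Otherwise it shows the column stored there.

For $t$ in epoch $e$, the σ-field $\mathcal G_{(h,\tau)}(t)$ is generated by

- all random choices of the epochs up to $e-2$;
- the bijections $\varphi^{e-1}_\tau$ and $\varphi^e_\tau$; and
- the guide's own values in rounds $0,\dots,t-1$.

**Lemma 5.1.** *This is a guide system.*

*Proof.* The σ-fields are finite and increase with $t$. The closed slots of team $\tau$ during epoch $e$ are determined by $\varphi^{e-1}_\tau$ and $\varphi^e_\tau$. This gives (G3).

For (G1), note first that different guides read different slots in any one round. Now suppose that $(h',\tau')$ shows $y$ in round $t$ and $(h,\tau)$ shows $y$ in round $t+1$. The column was not transferred in between, since its slot would then be closed. So the two slots coincide, which gives $h\equiv h'+1\pmod a$. As $0\le h,h'\le a-2$, we have $h=h'+1$. The second guide is therefore later in the order, and the two visits do not overlap.

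For (G2), suppose that one guide shows $y$ in rounds $t<t'\le t+3$. It reads different slots in these rounds, so $y$ was transferred in between. The last such transfer took place just before a round in $[t'-2,t']$. The slot holding $y$ is then closed in round $t'$, a contradiction. ∎

### 5.2 Accuracy

The law of the offsets $d^e_u$ makes each new deck an exactly uniform sample from the columns outside the old deck. This yields the following bounds, proved in Appendix B.

**Lemma 5.2 (Forecasts).** *Let a guide of team $\tau$ be on duty in a round of epoch $e$, and let $q$ be its forecast for that round. Almost surely:*

1. *$q(y)\le 1/(b-3a)$ for every column $y$;*
2. *$q(y)\ge(1-2/a)/b$ for every column $y$ that occurs in none of $D^{e-2}_\tau$, $D^{e-1}_\tau$ and $D^e_\tau$.*

**Proposition 5.3.** *The guide system is $(\theta,\lambda)$-accurate for $\theta=1-4/a$ and $\lambda=16/(a-1)$.*

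*Proof.* Since $N\ge a$, we have $b-3a\ge b(1-3/a)$. Also $1-4/a\le(1-1/a)(1-3/a)$. So Lemma 5.2(1) gives
$$\theta\,q(y)\le\frac{1-1/a}{b}\le p_- .$$

For the sum, fix a column $y$ and a round in epoch $e$. Call a guide *good* if it is on duty and $y$ occurs in none of the three decks of its team named in Lemma 5.2. We use the bound $p_+\le(1+1/a)/b$.

A good guide contributes at most
$$\frac{(1+1/a)-(1-4/a)(1-2/a)}{b}\le\frac7{ab}.$$
There are at most $b$ guides, so the good ones contribute at most $7/a$ in total.

At most $6N$ guides are off duty. At the end of any epoch, $y$ belongs to exactly one deck. So at most three teams, and hence at most $3a\le3N$ guides, violate the condition on decks. The guides that are not good thus contribute at most $9Np_+\le9(a+1)/a^2$.

Altogether the sum is at most $16(a+1)/a^2\le16/(a-1)$. ∎

## 6 Applications

### 6.1 The complete graph

**Theorem 6.1.** *For every $n\ge2^{255}$, we have $\kappa(n)\ge n-1600\,n^{2/3}$. In particular, $\kappa(n)/n\to1$.*

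*Proof.* Let $a$ be the largest multiple of $2^{85}$ with $a^3\le n$. Then $n^{1/3}/2\le a\le n^{1/3}$. Put $N=\lfloor n/a^2\rfloor$, so that $N\ge a$.

The guide system of Section 5 has $(a-1)N$ guides on $aN$ columns. By Proposition 5.3, it satisfies $(a-768)\lambda\le16$. Theorem 4.3 therefore gives
$$\kappa(a^2N)\ge(a-1)N(a-768)\ge a^2N-769\,aN .$$
Since $n-a^2<a^2N\le n$, Proposition 2.2 yields
$$\kappa(n)\ge n-a^2-769\,n/a\ge n-1539\,n^{2/3}.$$
The limit follows because $\kappa(n)\le n$. ∎

### 6.2 Loops and a single vertex

The next reduction is the device of "staying in waves" from [1].

**Corollary 6.2.** *For $n\ge2^{255}$ and any $\rho\in[0,1]$, there is an avoidance coupling of at least $n-1600\,n^{2/3}$ lazy random walks on $K_n$ with holding probability $\rho$. The choice $\rho=1/n$ gives simple random walks on the looped graph $K_n^*$.*

*Proof.* Before each round, toss an independent coin. With probability $\rho$, all walkers stay where they are. Otherwise they perform the next round of the coupling from Theorem 6.1. A round in which nobody moves creates no collision. ∎

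Angel et al. [1] also posed a version of the problem that looks at a single vertex; it underlies the upper bound of [5]. Let $\beta(k)$ be the supremum of all $p$ for which $k$ sequences, each i.i.d. Bernoulli$(p)$, can be coupled so that two overlapping visits never both have value $1$.

**Corollary 6.3.** *As $k\to\infty$,*
$$\frac1{k+O(k^{2/3})}\le\beta(k)\le\frac1k .$$

*Proof.* At most one sequence equals $1$ in each round, so $kp\le1$.

For the lower bound, take $n=k+\lceil3200\,k^{2/3}\rceil$. For large $k$ we have $n\le2k$, so $n-1600\,n^{2/3}\ge k$. Corollary 6.2 then couples $k$ walkers on $K_n^*$. The indicators of their visits to one fixed vertex are i.i.d. Bernoulli$(1/n)$ sequences with the required property. ∎

### 6.3 Stationary couplings

**Corollary 6.4.** *The couplings in Theorem 6.1 and Corollary 6.2 can be taken stationary and indexed by $t\in\mathbb Z$.*

*Proof.* For fixed $n$ and $k$, the laws of avoidance couplings form a convex, weakly compact set. The time shift maps this set into itself, because the uniform distribution is stationary for each walk. Any limit point of the Cesàro averages of the shifts of one coupling is therefore a stationary avoidance coupling. It extends to $\mathbb Z$ by Kolmogorov's theorem. ∎

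## 7 Related work

**Avoidance couplings.** The results of [1, 5, 7] on complete graphs are discussed in the introduction. Bates and Podder [4] construct avoidance couplings of two walkers on other classes of graphs. Shy couplings [6] are a related notion, in which two processes remain separated with positive probability. The shifted bits in Appendix A resemble the hypercube construction of [1], where each walker reads a common random source in its own way.

**Couplings from marginal inequalities.** Coupling-based program logics originate with pRHL [3]. The reduction of relational postconditions to sums of one-sided expectations, which our split criterion resembles, is the basis of the completeness results in [2]. Lemma 3.1 is classical [10], and algorithmic forms of it are known as dependent rounding [8].

**Splitting and shuffling.** Following a guide with a fixed probability, and otherwise sampling from the residual law, is the splitting technique for Markov chains [11]. Our transfers are a variant of Håstad's square lattice shuffle [9]. We choose the offsets so that each single team receives an exactly uniform sample after one epoch, although the whole arrangement is not uniform.

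## 8 Conclusion

The complete graph admits avoidance couplings that leave only a vanishing fraction of its vertices empty. Together with [5], our result gives
$$\log n-1\ \le\ n-\kappa(n)\ \le\ 1600\,n^{2/3}$$
for large $n$. We do not determine the order of $n-\kappa(n)$, and we have not optimized the constants or the very large threshold on $n$.

The exponent $2/3$ balances three losses: spare rows, closed slots, and returns to recently used columns. Our coupling also uses hidden state and chooses rows with knowledge of future columns. It therefore leaves open how many walkers can be coupled when their positions must form a Markov chain.

## A Proof of Lemma 4.6

Write $a=2^{84}a'$ with $a'\ge2$, and identify the rows with the group
$$\mathcal R=\mathbb Z_2^{84}\times\mathbb Z_{a'} .$$
We call the two components of a row its *head* and its *tail*.

Different columns use independent randomness. The row law makes the rows at different columns independent, so it suffices to treat one column. In this appendix, all visits are visits to that column.

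### A.1 Tracks

We construct $128$ *tracks*, indexed by $z\in\{0,1\}^7$. In each round $t\in\mathbb Z$, track $z$ offers two *candidate* rows $Q^{z,1}_t$ and $Q^{z,2}_t$.

Index the $84$ coordinates of a head by
$$\Gamma=\{1,\dots,7\}\times\{1,2\}^2\times\{(0,0),(0,1),(1,0)\}.$$
Let $(\xi_t)_{t\in\mathbb Z}$ be i.i.d., where $\xi_t$ has the following independent parts:

- uniform bits $U^\gamma_t$ and $V^\gamma_t$ for each $\gamma\in\Gamma$;
- a uniform ordered pair $(T^1_t,T^2_t)$ of distinct elements of $\mathbb Z_{a'}$.

The tail of $Q^{z,c}_t$ is $T^c_t$. For $\gamma=(l,(c_0,c_1),(\delta_0,\delta_1))$, coordinate $\gamma$ of its head is
$$\begin{cases}U^\gamma_{t+\delta_{z_l}}+z_l&\text{if }c=c_{z_l},\\[2pt] V^\gamma_t&\text{otherwise.}\end{cases}$$

**Lemma A.1.** *The tracks have the following properties.*

1. *For fixed $z$, the pairs $(Q^{z,1}_t,Q^{z,2}_t)$ are i.i.d. in $t$. The two heads are uniform, independent of each other, and independent of the pair of tails.*
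2. *If $z\ne z'$ and $|t-t'|\le1$, then $Q^{z,c}_t\ne Q^{z',c'}_{t'}$ for all $c$ and $c'$.*
3. *The candidates of round $t$ are functions of $\xi_t$ and $\xi_{t+1}$.*
4. *Adding a fixed element of $\mathcal R$ to all candidates preserves their joint law.*

*Proof.* (1) Fix $z$ and $\gamma$. One candidate reads the sequence $U^\gamma$, with a fixed time shift and a fixed added constant. The other reads $V^\gamma$. So no bit is used twice on track $z$.

(2) Choose $l$ with $z_l\ne z'_l$. By symmetry, assume $z_l=0$ and $z'_l=1$. Choose an allowed pair $(\delta_0,\delta_1)$ with $t+\delta_0=t'+\delta_1$. In coordinate $(l,(c,c'),(\delta_0,\delta_1))$, the two heads read the same bit, and exactly one of them adds $1$.

(3) This is immediate from the definition.

(4) To translate by a row, add its $\gamma$-th head coordinate to every $U^\gamma_t$ and $V^\gamma_t$, and add its tail to every $T^c_t$. This preserves the law of $(\xi_t)$. ∎

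Two candidates suffice to exclude one given row without bias.

**Lemma A.2.** *For every row $r$ there is a randomized rule that selects one of the two candidates of a track in a given round, with a result that is uniform on $\mathcal R\setminus\{r\}$.*

*Proof.* If neither candidate has the same tail as $r$, select the first. Otherwise exactly one candidate $Q$ has that tail. If $Q=r$, select the other candidate. If $Q\ne r$, select $Q$ with probability $a/(2(a-1))$, and the other candidate with the remaining probability.

The row $r$ is never selected. Any other row with the same tail as $r$ is a candidate with probability $2/a$, so it is selected with probability $1/(a-1)$.

A candidate with a different tail is selected without regard to its head. The rule and the law of the tails are also symmetric in the tails different from that of $r$. By Lemma A.1(1), all rows with such tails are therefore equally likely. There are $a-2^{84}$ of them, and their total probability is
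$$1-\frac{2^{84}-1}{a-1}=\frac{a-2^{84}}{a-1}.$$
So each has probability $1/(a-1)$. ∎

### A.2 Clusters

Link two visits by the same walker if they are at most $3$ rounds apart. The connected components of this relation are called *clusters*. A cluster is *plain* if it consists of a single regular visit, and *escorted* otherwise.

The *span* of a cluster is the interval from its first round to its last round plus one. The span is unbounded if the cluster is infinite.

**Lemma A.3.** *The escorted clusters can be assigned to tracks so that clusters with intersecting spans receive different tracks.*

*Proof.* We claim that an escorted cluster whose span contains $t$ has a stray visit in the rounds $[t-4,t+3]$.

This is clear if the cluster is a single stray visit. Otherwise let $t'$ be the minimum of $t$ and the last round of the cluster, so that $t'\in\{t-1,t\}$. The cluster has consecutive visits in rounds $v\le t'\le v'$ with $1\le v'-v\le3$. By (P3), one of these two visits is stray. Both lie in $[t-4,t+3]$, which proves the claim.

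By (P1), those eight rounds contain at most $128$ stray visits. So each round lies in the spans of at most $128$ escorted clusters.

Now process the clusters in order of their first round, breaking ties by walker. Give each one the first track that is not used by an earlier cluster with an intersecting span. The span of every such earlier cluster contains the first round of the present one. There are thus at most $127$ of them, and a track is always available. ∎

### A.3 The assignment

**Escorted visits.** Treat the visits of an escorted cluster in chronological order, using its track $z$. Consider its visit in round $t$. If the same walker visited this column in round $t-1$ and received row $r$, select a candidate of track $z$ in round $t$ by Lemma A.2, using fresh coins. Otherwise select $Q^{z,1}_t$.

**Plain visits.** A row is *reserved* in round $t$ if it is a candidate of some track in round $t-1$, $t$ or $t+1$. At most $3\cdot128\cdot2=768$ rows are reserved. By (P1), round $t$ has at most $a-768$ plain visits. Assign them unreserved rows by a uniformly random injection, using fresh randomness in each round.

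All of these operations are measurable in the plan. It remains to check the two claims of Lemma 4.6.

**Overlapping visits receive different rows.** Overlapping visits belong to different walkers and lie in the same round or in adjacent rounds. There are three cases.

- If both are plain, they lie in the same round by (P2), and the injection separates them.
- If exactly one is plain, it avoids the row of the other, which is reserved.
- If both are escorted, their clusters have intersecting spans and so use different tracks. Their rows differ by Lemma A.1(2).

**Each walker has the row law.** Fix a walker, and consider one of its clusters, with first round $v$ and last round $v'$. By Lemma A.1(3), the rows of this cluster are functions of $\xi_{v-1},\dots,\xi_{v'+2}$ and of the fresh randomness used for its own visits. The walker's next cluster starts in a round $v''\ge v'+4$, so $v''-1>v'+2$. Different clusters of the walker therefore depend on disjoint sets of independent variables, and their rows are independent.

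The row of a plain cluster is uniform on $\mathcal R$. Indeed, it is uniform among the unreserved rows, and by Lemma A.1(4) the law of the reserved set is invariant under translations.

Within an escorted cluster, Lemma A.1(1) shows that the candidates of the current round are independent of the rows already selected in that cluster. So the new row is uniform on $\mathcal R\setminus\{r\}$ if it follows a visit in the preceding round with row $r$. Otherwise it is uniform on $\mathcal R$.

Finally, two visits by the walker in consecutive rounds always belong to the same escorted cluster. The walker's rows thus have exactly the row law. ∎

## B Proof of Lemma 5.2

We first identify the law of a new deck.

**Lemma B.1.** *Let $e\ge-1$ and fix a team $\tau$. Condition on all choices made in epochs before $e$, and on $\varphi^e_\tau$. Then $D^e_\tau$ is a uniformly random injective $a$-tuple of columns that do not occur in $D^{e-1}_\tau$.*

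*Proof.* We omit the superscript $e$ on $d$ and $\varphi$. In transfer $u$, team $\tau$ receives the column from slot
$$\big(\tau+d_u,\ \varphi_{\tau+d_u}(u)\big).$$
This slot has not yet been refilled in the epoch, because $\varphi_{\tau+d_u}$ is a bijection. So it still holds its column from the start of the epoch.

Condition on $(d_u)_u$. For each $\delta\ne0$, the values $\varphi_{\tau+\delta}(u)$ at the indices $u$ with $d_u=\delta$ form a uniform injective tuple in $\mathbb Z_a$. These tuples are independent for different $\delta$, and they are independent of $\varphi_\tau$.

This is precisely the conditional law of the second coordinates of a uniform injective $a$-tuple in $(\mathbb Z_N\setminus\{0\})\times\mathbb Z_a$, given its first coordinates. By the choice of $(d_u)_u$, the source slots therefore form a uniform injective $a$-tuple of slots outside team $\tau$, independent of $\varphi_\tau$. Reordering this tuple by the given bijection $\varphi_\tau$ keeps it uniform. ∎

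Now fix a guide of team $\tau$ and a round $t$ in epoch $e\ge0$. Condition on all choices of the epochs up to $e-2$, and on $\varphi^{e-1}_\tau$ and $\varphi^e_\tau$. This determines the set $O$ of columns in $D^{e-2}_\tau$. Write
$$A=D^{e-1}_\tau,\qquad B=D^e_\tau .$$

By Lemma B.1, $A$ is a uniform injective tuple avoiding $O$. Given $A$, the tuple $B$ is a uniform injective tuple avoiding $A$. The number of choices for $B$ does not depend on $A$. Hence $(A,B)$ is uniform among all pairs that satisfy these constraints.

The conditioning also determines when the guide is on duty up to round $t$, and which entry of which deck it reads each time. Every value that it shows up to round $t$ is thus either already determined or a specified entry of $A$ or $B$. If it is on duty in round $t$, its value in that round is an entry of $A$ or $B$.

No entry is read twice. Indeed, an entry $D^{e'}_\tau(s)$ occupies its slot only during epochs $e'$ and $e'+1$, which together last $a$ rounds, while the guide reads slot $s$ once every $a$ rounds.

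Conditioning on the guide's σ-field in round $t$ therefore amounts to revealing certain entries of $(A,B)$. Its forecast $q$ is the conditional law of one further entry.

**Upper bound.** Condition in addition on all the other entries of $A$ and $B$. The entry in question is then uniform on a set of at least $b-3a$ columns, since only $O$ and the other $2a-1$ entries can be excluded. Averaging gives
$$q(y)\le\frac1{b-3a}\qquad\text{for every } y.$$

**Lower bound.** Let $S$ be the set of values of the revealed entries. All entries of $(A,B)$ are distinct, so $q(S)=0$. By the upper bound and $N\ge a\ge8$,
$$q(O)\le\frac a{b-3a}=\frac1{N-3}\le\frac2a .$$
The conditional law of $(A,B)$ is invariant under permutations of the columns outside $O\cup S$. So $q$ is constant on these columns, and each of them satisfies
$$q(y)\ge\frac{1-2/a}b .$$
Every element of $O\cup S$ occurs in $D^{e-2}_\tau$, $D^{e-1}_\tau$ or $D^e_\tau$. This proves the second claim of Lemma 5.2. ∎
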